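\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}

\title{Minimizing Volatility with Reference Rules:\\ Optimality without Stability and the Exact Loss in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reference rule selects the feasible action nearest to a target that depends only on the previous action. Jantschgi, Nax, Pradelski, and Pycia (2026) show that such a rule minimizes long-run adjustment costs when the feasible interval follows a stable autoregression and costs are smooth, strictly convex, and of polynomial growth. They leave higher dimensions open. We first show that, in one dimension, a reference rule is optimal from every initial action with no stability, moment, smoothness, or growth assumption. We then settle the multidimensional problem for quadratic variation. Reference rules fail to be optimal already in the plane. Their exact worst-case ratio to the optimum is $(\kappa+1)^2/(4\kappa)$ in every dimension $d\ge2$, where $\kappa$ is an explicit function of the law of the persistence matrix. The ratio is $9/8$ for exogenous constraints and tends to one as a scalar persistence approaches the random walk.
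\end{abstract}

\section{Introduction}

An exchange that clears a call auction, a firm that sets output, and a government that takes a position all choose from a feasible set that moves over time, partly in response to their own past choices. Each would like to avoid large changes. A common practice is to fix a target in advance and take the nearest feasible action. \citet{JNPP}, henceforth JNPP, justify this practice. Their Theorem~1 states that such a \emph{reference rule} minimizes long-run average adjustment costs.

That theorem has two main restrictions. First, the constraints must be stable in the sense that all policies keep a moment of the action bounded. This excludes environments with sufficiently strong explosive episodes, and environments in which stability depends on the decision maker's conduct. Second, the action is a single number. When several assets clear jointly, the clearing prices form a polytope. JNPP name this extension as an open direction and suggest that reference rules may still perform well. We therefore ask: \emph{How far does the optimality of reference rules extend, and how much do they lose where it ends?}

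\medskip
\textbf{Illustrative example.}
Let actions lie in the plane, and let a move cost its squared length. In most periods the feasible set is the vertical segment $\{0\}\times[-2,2]$. Occasionally a shock replaces it for one period by the segment $S$ from $(1,0)$ to $(0,1)$ or, equally likely, by $-S$.

A decision maker who sits at the origin and targets it responds to $S$ by moving to $(\frac12,\frac12)$. This move and the return to the vertical axis cost $\frac12+\frac14=\frac34$. Moving to $(\frac13,\frac23)$ instead costs $\frac59+\frac19=\frac23$. In both cases the remaining distance along the axis can be covered in small steps at almost no cost. Shifting the target does not help, because it must be set before the sign of the shock is known. The ratio of the two costs is $9/8$. We show that no exogenous environment, in any dimension, has a larger ratio.

\subsection{Summary of Results}

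The feasible set in period $t$ is $A_tP_{t-1}+J_t$, where $P_{t-1}$ is the previous action and the pairs $(A_t,J_t)$ are i.i.d.

Theorem~\ref{thm:one} treats one dimension. For \emph{every} law of $(A_t,J_t)$ and every convex cost that vanishes only at inaction, one reference rule is optimal from every initial action. Its target is nondecreasing and $1$-Lipschitz. This contains the existence and structure statements of JNPP's Theorem~1. Their uniqueness statement needs a qualification (Appendix~\ref{app:unique}), and we prove a version that holds in general.

Theorems~\ref{thm:upper} and~\ref{thm:lower} treat quadratic variation in $\R^d$, with random matrices $A_t$ and random compact convex sets $J_t$. Some reference rule with a non-expansive target costs at most $(\kappa+1)^2/(4\kappa)$ times the optimum, where $\kappa$ is defined in Assumption~\ref{ass:curv}. The bound covers all mean-square contracting environments, as well as environments that are random walks in some directions. For each value of $\kappa$ it is sharp already in the plane.

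Our one-dimensional analysis starts from two standard tools of average-cost control. One is the vanishing discount method \citep{Schal,FKZ}, which gives optimality from all states when the relative value function is finite everywhere. The other is the use of occupation measures for coercive costs \citep{HL}, which gives optimality from a well-chosen initial distribution. Neither is enough here, because the optimal average cost can vary with the initial action (Appendix~\ref{app:bubble}). The new part of the proof handles the initial actions at which the relative value is infinite.

In higher dimensions, policies that project a target have been studied under other criteria. \citet{YR} bound their optimality gap in multistage convex programs, and \citet{PX} prove regret bounds in online inventory control. Convex body chasing \citep{FL,Sellke} concerns adversarial sets and unsquared distances, and its competitive ratio grows with the dimension. Our constant has the form of the one in the inequality of \citet{Kant}. We are not aware of an earlier multiplicative bound for reference rules in the present model.

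\section{The Model}

We use the model of JNPP, with actions in $\R^d$.

\subsection{The Evolution of the Feasible Set}

\begin{assumption}[Transition Dynamics]\label{ass:dyn}
The shocks $\omega_t=(A_t,J_t)$ are i.i.d.\ copies of $\omega=(A,J)$, where $A$ is a $d\times d$ matrix and $J\subset\R^d$ is nonempty, compact, and convex. After action $x$, the feasible set in period $t$ is
\[
I_t(x)=A_tx+J_t .
\]
\end{assumption}

This assumption is maintained throughout. The additive drift of JNPP is absorbed in $J$, and $A$ and $J$ may be dependent. We write $I(x)=Ax+J$ and $\|J\|=\max_{u\in J}|u|$. The next assumption is used only for the multidimensional results.

\begin{assumption}[Finite Curvature]\label{ass:curv}
We have $\E\|A\|^2+\E\|J\|^2<\infty$, and for some $L\ge0$,
\begin{equation}\label{eq:L}
\E|Ax-x|^2+L\,\E|Ax|^2\le L|x|^2\qquad\text{for all }x\in\R^d .
\end{equation}
We take the least such $L$ and set $\kappa=1+L$.
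\end{assumption}

Iterating \eqref{eq:L} shows that a displacement $x$, left to evolve under the matrices $A_t$, generates expected total squared movement at most $L|x|^2$. The condition holds whenever $\|\E A^\top A\|<1$, which is the matrix form of JNPP's stability assumption with exponent two. It also holds for the random walk $A=\Id$. If $A=a\,\Id$ with $-1<a\le1$, then $\kappa=2/(1+a)$.

\subsection{Admissible Policies}

We identify a policy with the path that it generates.

\begin{definition}[Admissible Path]
A process $(P_t)_{t\ge0}$ is admissible if $P_t\in I_t(P_{t-1})$ almost surely and there is a filtration $(\mathcal F_t)$ such that $P_t$ and $\omega_t$ are $\mathcal F_t$-measurable and $\omega_t$ is independent of $\mathcal F_{t-1}$.
\end{definition}

This allows randomization and dependence on the whole history. The initial action is deterministic unless stated otherwise. Let $\Pi_K$ denote Euclidean projection onto a closed convex set $K$.

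\begin{definition}[Reference Rule]
The reference rule with target $r:\R^d\to\R^d$ sets $P_t=\Pi_{I_t(P_{t-1})}\,r(P_{t-1})$. The target is firmly non-expansive if
\[
|r(x)-r(x')|^2\le\ip{r(x)-r(x')}{x-x'}\qquad\text{for all }x,x'.
\]
\end{definition}

On the line, firmly non-expansive means nondecreasing and $1$-Lipschitz. The \emph{Status Quo Rule} has $r(x)=x$.

\subsection{Objective: Minimizing Adjustment Costs}

For a cost function $\phi$ and increments $\Delta P_t=P_t-P_{t-1}$, define
\[
C_T(P)=\E\sum_{t=1}^T\phi(\Delta P_t),\qquad
\mathcal C(P)=\limsup_{T\to\infty}\frac{C_T(P)}T\in[0,\infty].
\]
The decision maker minimizes $\mathcal C$. \emph{Quadratic variation} is the case $\phi(s)=|s|^2$.

\begin{assumption}[Adjustment Costs]\label{ass:cost}
The function $\phi:\R^d\to[0,\infty)$ is convex and vanishes exactly at $0$.
\end{assumption}

Every cost $c(x,y)$ allowed in JNPP's Theorem~1 has the form $\phi(y-x)$ with such a $\phi$; see Appendix~\ref{app:cost}. Proportional and exponential costs are now allowed as well.

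\section{The Optimality of Reference Rules}

\subsection{One Dimension: Optimality in Every Environment}

\begin{theorem}[Optimality without Stability]\label{thm:one}
Let $d=1$, let $\phi$ satisfy Assumption~\ref{ass:cost}, and let the law of $(A,J)$ be arbitrary. There is a firmly non-expansive target whose reference rule minimizes $\mathcal C$ from every initial action.

More precisely, let $Z$ be admissible with $\mathcal C(Z)<\infty$, and let $Y$ be the path of this rule with the same initial action and shocks. Then
\begin{equation}\label{eq:dominate}
C_T(Y)\le C_T(Z)+o(T).
\end{equation}
If $\phi$ is strictly convex and also $C_T(Z)\le C_T(Y)+o(T)$, then for every $\varepsilon>0$,
\begin{equation}\label{eq:unique}
\frac1T\sum_{t=1}^T\Prob\big(|\Delta Z_t-\Delta Y_t|\ge\varepsilon\big)\longrightarrow0 .
\end{equation}
\end{theorem}

\noindent\textbf{Proof Outline and Intuition.} The proof is in Appendix~\ref{proof:one}.
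\begin{enumerate}[leftmargin=*]
\item \textbf{A Safe Interval.} Letting the discount factor tend to one gives a convex relative value function $h$, which may be finite only on an interval $H$. The target minimizes $\phi(y-x)+h(y)$ over $y$. From any point of $H$, the rule attains the lowest average cost available from any initial action.
\item \textbf{Outside the Safe Interval.} The rule moves toward $H$ as fast as the constraints permit. Until it arrives, every competitor is at least as far out. A competitor can save a significant amount only by moving inward more slowly.
\item \textbf{Delay Saves Little.} In a bounded region, the total saving is bounded. Far away, the saving is a small fraction of a cost that the competitor is forced to pay a few periods later with a fixed positive probability.\hfill$\diamondsuit$
\end{enumerate}

\subsection{Higher Dimensions: The Exact Loss}

\begin{theorem}[Dimension-Free Guarantee]\label{thm:upper}
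Consider quadratic variation in $\R^d$ under Assumption~\ref{ass:curv}. The minimal average cost $\lambda^*$ is finite, is attained, and does not depend on the initial action. There is a firmly non-expansive target whose reference rule satisfies, from every initial action,
\[
\mathcal C(P)\le\frac{(\kappa+1)^2}{4\kappa}\,\lambda^* .
\]
\end{theorem}

For $A=a\,\Id$ the factor is $1+\frac{(1-a)^2}{8(1+a)}$.

\medskip
\noindent\textbf{Proof Outline and Intuition.} The proof is in Appendix~\ref{proof:upper}. An optimal policy minimizes $|y-x|^2+h^*(y)$ over the feasible set, for a convex function $h^*$. Let $r^*(x)$ be the unconstrained minimizer. On the line, the constrained minimizer is the projection of $r^*(x)$. In higher dimensions it need not be, because the level sets of the objective need not be round.
\begin{enumerate}[leftmargin=*]
\item \textbf{Rescaling the Target.} Let $\theta=(\kappa+1)/(2\kappa)$. If $A$ is deterministic with $\|A\|<1$, and the origin is placed at a minimizer of $\E\dist(x,I(x))^2$, our target is
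\begin{equation}\label{eq:explicit}
r(x)=\theta\,r^*(x/\theta).
\end{equation}
The rule thus follows a shrunken copy of the optimal policy.
\item \textbf{A Projection Inequality.} In each period, the rule's cost plus the change in a tracking error is at most $\kappa\theta^2$ times the cost of the policy that it follows, up to linear terms.
\item \textbf{Removing the Linear Terms.} In general we add a constant to the target and a linear term to the control problem. A fixed-point argument chooses them so that what remains telescopes.\hfill$\diamondsuit$
\end{enumerate}

The factor cannot be improved, even by targets that use the whole past.

\begin{theorem}[Sharpness]\label{thm:lower}
Consider quadratic variation, and let $d\ge2$, $\kappa>1$, and $\varepsilon>0$. Put $A=a\,\Id$ with $a=2/\kappa-1$. There is a law of $J$, supported on three line segments, such that $\lambda^*>0$ and
\[
\mathcal C(P)\ge\Big(\frac{(\kappa+1)^2}{4\kappa}-\varepsilon\Big)\lambda^*
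\]
for every admissible path of the form $P_t=\Pi_{I_t(P_{t-1})}\,r_t$ with $\mathcal F_{t-1}$-measurable $r_t$.
\end{theorem}

\noindent\textbf{Proof Outline and Intuition.} Appendix~\ref{proof:lower} extends the illustrative example. After a rare shock, a horizontal displacement must be undone at a forced pace and costs $\kappa$ times its square in total. A vertical displacement can be undone slowly and costs only about its square. A projection weighs the two directions equally.\hfill$\diamondsuit$

\medskip
Letting $a\downarrow-1$ shows that for $d\ge2$ no finite factor works for all environments, in contrast to Theorem~\ref{thm:one}.

\section{Applications}

\subsection{Auctions with Explosive Episodes}

In JNPP's double auction, $I_t$ is the interval of clearing prices and $A_t$ measures how valuations respond to the last price. Episodes of extrapolation correspond to $A_t>1$, and heavy-tailed news to a base interval without finite variance. Theorem~\ref{thm:one} allows both. Such features may change the optimal reference price, but they never require the exchange to adopt a different type of rule.

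\subsection{Portfolio Trading}

In the flow trading design of \citet{Budish}, many assets clear together. Suppose that the set of clearing prices follows our model with $A=\Id-(1-a)Q$, where $0\le a<1$ and $Q\ne0$ is an orthogonal projection. Spreads in the range of $Q$ then revert with persistence $a$, while the remaining price factors follow a random walk. Here $\kappa=2/(1+a)$. A suitable reference price vector therefore generates at most $9/8$ times the minimal quadratic variation, however many assets are traded. If $a\ge\frac12$, the factor is at most $49/48$.

\section{Outlook}

Our multidimensional argument relies on the inner-product structure of quadratic variation, and we do not know the sharp factor for other convex costs. All three theorems also use the independence of shocks over time. If today's feasible set carries news about tomorrow's, a target fixed in advance cannot respond to it, and the size of the resulting loss is a separate question.

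\begin{thebibliography}{99}
\bibitem[Budish et~al.(2023)]{Budish} E.~Budish, P.~Cramton, A.~S. Kyle, J.~Lee, and D.~Malec. Flow trading. NBER working paper, 2023.
\bibitem[Feinberg et~al.(2012)]{FKZ} E.~A. Feinberg, P.~O. Kasyanov, and N.~V. Zadoianchuk. Average cost Markov decision processes with weakly continuous transition probabilities. \emph{Mathematics of Operations Research} 37:591--607, 2012.
\bibitem[Friedman and Linial(1993)]{FL} J.~Friedman and N.~Linial. On convex body chasing. \emph{Discrete \& Computational Geometry} 9:293--321, 1993.
\bibitem[Hern\'andez-Lerma(1993)]{HL} O.~Hern\'andez-Lerma. Existence of average optimal policies in Markov control processes with strictly unbounded costs. \emph{Kybernetika} 29:1--17, 1993.
\bibitem[Jantschgi et~al.(2026)]{JNPP} S.~Jantschgi, H.~H. Nax, B.~S.~R. Pradelski, and M.~Pycia. Minimizing volatility: Optimal adjustment with evolving feasibility constraints. arXiv:2602.15686, 2026.
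\bibitem[Kantorovich(1948)]{Kant} L.~V. Kantorovich. Functional analysis and applied mathematics. \emph{Uspekhi Matematicheskikh Nauk} 3(6):89--185, 1948.
\bibitem[Moreau(1965)]{Moreau} J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bulletin de la Soci\'et\'e Math\'ematique de France} 93:273--299, 1965.
\bibitem[Pineci and Xu(2026)]{PX} A.~Pineci and Y.~Xu. Optimal hidden-target learning for online inventory optimization on general convex sets. arXiv:2606.14679, 2026.
\bibitem[Rockafellar and Wets(1998)]{RW} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.
\bibitem[Sch\"al(1993)]{Schal} M.~Sch\"al. Average optimality in dynamic programming with general state space. \emph{Mathematics of Operations Research} 18:163--172, 1993.
\bibitem[Sellke(2019)]{Sellke} M.~Sellke. Chasing convex bodies optimally. arXiv:1905.11968, 2019.
\bibitem[Yan and Reiffers-Masson(2023)]{YR} C.~Yan and A.~Reiffers-Masson. Certainty equivalence control-based heuristics in multi-stage convex stochastic optimization problems. arXiv:2308.13166, 2023.
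\end{thebibliography}

\appendix

\section{Additional Results}

\subsection{Jointly Convex Costs Depend Only on the Increment}\label{app:cost}

JNPP assume that $c\ge0$ is jointly convex, smooth, strictly convex in its second argument, and zero on the diagonal. For $s\in\R$ and $0<\varepsilon<1$, convexity gives
\[
c\big((1-\varepsilon)(x,y)+\varepsilon(s/\varepsilon,s/\varepsilon)\big)\le(1-\varepsilon)c(x,y).
\]
Letting $\varepsilon\downarrow0$ yields $c(x+s,y+s)\le c(x,y)$, and applying this with $-s$ gives equality. Hence $c(x,y)=\phi(y-x)$, where $\phi=c(0,\cdot)$ is strictly convex and satisfies Assumption~\ref{ass:cost}.

\subsection{Optimal Stationary Policies Need Not Be Unique}\label{app:unique}

Take $A=0$, $J=[0,1]$, and quadratic variation. This satisfies all of JNPP's assumptions. Every constant target in $[0,1]$ has average cost zero, and different targets give different paths. Uniqueness can therefore hold only in a weaker sense, such as \eqref{eq:unique}.

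\subsection{The Optimal Cost Can Depend on the Initial Action}\label{app:bubble}

Take quadratic variation and $J=[-1,1]$. Let $A=2$ with probability $\frac14$ and $A=0$ otherwise, and let $P_0=x>1$. With probability $4^{-(t-1)}$ we have $A_1=\dots=A_{t-1}=2$. On that event, every admissible path satisfies
\[
|\Delta P_t|\ge P_{t-1}-1\ge2^{t-1}(x-1).
\]
Each period thus costs at least $(x-1)^2$ in expectation. The Status Quo Rule attains this bound, and it never moves from a point of $[-1,1]$. By symmetry, the optimal average cost is $((|x|-1)^+)^2$.

\section{Proofs}

Moving the origin to a point $c$ replaces $J$ by $J+Ac-c$ and preserves all assumptions. The letter $C$ denotes finite constants that do not depend on $T$.

\subsection{Proof of Theorem~\ref{thm:one}}\label{proof:one}

Write $J=[U,V]$. The function $\phi$ is nonincreasing on $(-\infty,0]$, nondecreasing on $[0,\infty)$, and grows at least linearly in both directions. If $A=1$ almost surely, the Status Quo Rule takes the cheapest increment in $J_t$ in every period, which gives \eqref{eq:dominate}. In Steps 1--6 we assume $\Prob(A\ne1)>0$.

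The function $\ell(x)=\E\min_{y\in I(x)}\phi(y-x)$ is convex. Restricting the expectation to an event of positive probability on which $|A-1|$ is bounded away from zero and $\|J\|$ is bounded, we find $c_0>0$ such that
\begin{equation}\label{eq:coercive}
\ell(x)\ge c_0|x|-C,\qquad\text{hence}\qquad c_0\sum_{t=1}^T\E|Z_{t-1}|\le C_T(Z)+CT
\end{equation}
for every admissible $Z$. Let
\[
\lambda=\inf_Z\ \liminf_{T\to\infty}\frac{C_T(Z)}T ,
\]
where the infimum is over all admissible paths, with arbitrary and possibly random initial action. If $\lambda=\infty$, every policy is optimal. Assume $\lambda<\infty$.

\medskip
\noindent\textbf{Step 1: An Optimality Inequality.}
For convex lower semicontinuous (lsc) $v:\R\to[0,\infty]$, put
\[
\T v(x)=\E\min_{y\in I(x)}\{\phi(y-x)+v(y)\}.
\]
The minimum is convex in $x$. Since $J$ is compact, it is also lsc in $(x,A,U,V)$ and commutes with increasing limits of $v$. By Fatou's lemma and monotone convergence, $\T v$ is convex and lsc, and $\T$ commutes with increasing limits. For $\beta\in(0,1)$, the iterates $v^0=0$, $v^{n+1}=\T(\beta v^n)$ therefore increase to a convex lsc solution of $v_\beta=\T(\beta v_\beta)$.

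We claim that $(1-\beta)\inf v_\beta\le\lambda$. Let $Z$ be admissible with $C_T(Z)/T\to\lambda'<\infty$ along a subsequence. By \eqref{eq:coercive} and feasibility, the averages over $t\le T$ of the laws of $(Z_{t-1},\omega_t,Z_t)$ are tight along this subsequence. Let $(X,\omega,X')$ have a limit law. Then $X$ and $X'$ have the same law, $X$ is independent of $\omega$, $X'\in I(X)$ almost surely, and $\E\phi(X'-X)\le\lambda'$. Thus $\E v^{n+1}(X)\le\lambda'+\beta\E v^n(X)$, and so $\E v_\beta(X)\le\lambda'/(1-\beta)$. This proves the claim.

Consequently $h_\beta=v_\beta-\inf v_\beta$ satisfies
\[
\ell\le\T(\beta h_\beta)\le\lambda+h_\beta .
\]
By \eqref{eq:coercive}, $h_\beta$ has a zero in a compact set that does not depend on $\beta$.

Every sequence of extended-real functions on $\R$ has an epi-convergent subsequence \citep[Theorem~7.6]{RW}. That is, there are $\beta_n\uparrow1$ and an lsc function $h$ such that $\liminf h_{\beta_n}(x_n)\ge h(x)$ whenever $x_n\to x$, and $h_{\beta_n}(x_n)\to h(x)$ for some such sequence. It follows that $h$ is convex, nonnegative, and has a zero. Along a sequence of the second kind, compactness of $J$ and Fatou's lemma give $\liminf\T(\beta_nh_{\beta_n})(x_n)\ge\T h(x)$. Hence
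\begin{equation}\label{eq:ACOI}
\T h\le\lambda+h .
\end{equation}
Move the origin so that $h(0)=0$, and let $H$ be the interval $\{h<\infty\}$.

\medskip
\noindent\textbf{Step 2: The Target.}
Let $r(x)\in H$ be the least minimizer of $\phi(y-x)+h(y)$ over $y\in\R$. Then $r(0)=0$. Let $\delta=x'-x>0$, $y=r(x)$, and $y'=r(x')$. If $y'<y$, convexity gives
\[
\phi(y'-x)+\phi(y-x')\le\phi(y-x)+\phi(y'-x'),
\]
so $y'$ would be a smaller minimizer for $x$. If $y'>y+\delta$, then $h(y+\delta)+h(y'-\delta)\le h(y)+h(y')$, so $y+\delta$ would be a smaller minimizer for $x'$. Thus $0\le y'-y\le\delta$, as required.

A convex function on the line is minimized over a compact interval at the projection of any global minimizer. Writing $f(y)=\Pi_{I(y)}r(y)$ for the random next action, we therefore get from \eqref{eq:ACOI}
\begin{equation}\label{eq:drift}
\E\big[\phi(f(y)-y)+h(f(y))\big]\le\lambda+h(y).
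\end{equation}
Let $G_T(y)$ be the expected $T$-period cost of the rule from $y$. Summing \eqref{eq:drift} gives
\begin{equation}\label{eq:G}
G_T(y)\le\lambda T+h(y).
\end{equation}
By the definition of $\lambda$, this proves \eqref{eq:dominate} for initial actions in $H$.

We record two more consequences of \eqref{eq:drift}. First, for each $y\in H$ we have $f(y)\in H$ almost surely, so $I(y)$ meets $H$. By compactness, for each finite endpoint $n$ of $H$, the interval $I(n)$ almost surely meets the closure $\bar H$. Second, the i.i.d.\ variables $W_t=(\phi+h)(\Pi_{J_t}0)\ge0$ have mean at most $\lambda$. Therefore
\begin{equation}\label{eq:W}
\E\max_{t\le T}W_t=o(T).
\end{equation}

In Steps 3--6, let $Y_0=Z_0=x\notin H$ and $C_T(Z)=O(T)$. Let $\tau=\inf\{t:Y_t\in H\}$, which may be infinite.

\medskip
\noindent\textbf{Step 3: The Periods after Entry.}
Conditionally on $\tau=k$, the path $(Z_{k+t})_{t\ge0}$ is admissible. Summing over $k$ with Fatou's lemma gives
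\begin{equation}\label{eq:afterZ}
\E\sum_{\tau<t\le T}\phi(\Delta Z_t)\ge\lambda T\,\Prob(\tau<\infty)-o(T).
\end{equation}
We claim that
\begin{equation}\label{eq:afterY}
\E\sum_{\tau<t\le T}\phi(\Delta Y_t)\le\E[G_T(Y_\tau);\tau\le T]\le\lambda T\,\Prob(\tau<\infty)+o(T).
\end{equation}
The first inequality is the Markov property. If $H$ is bounded, then $G_T\le CT$ on $H$, and the second follows from \eqref{eq:G} and the reverse Fatou lemma.

Otherwise, by symmetry, $\bar H=[n,\infty)$ with $x\le n\le0$. Since $I(y)$ meets $H$ for arbitrarily large $y$, we have $A\ge0$ almost surely. Thus $f$ is nondecreasing. The function $h^+(y)=h(\max\{y,0\})$ is nondecreasing and at most $h$, so
\begin{equation}\label{eq:hplus}
h^+(f(y))\le h(\Pi_J0)\qquad\text{for }y\le0 .
\end{equation}
The action $f(y)$ either equals $\Pi_{I(y)}y$ or lies between $y$ and $r(y)$. Hence $\E\phi(f(y)-y)\le\ell(y)+\phi(-n)$ for $y\in[n,0]$. This is bounded, because $\ell$ is convex, $\ell(0)\le\lambda$, and $\ell(x)\le C_1(Z)<\infty$. Using \eqref{eq:hplus} for $y\le0$ and \eqref{eq:drift} for $y>0$, we obtain
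\[
\E\big[\phi(f(y)-y)+h^+(f(y))\big]\le C+h^+(y)\qquad\text{for }y\in H.
\]
So $G_T\le CT$ on $H\cap(-\infty,0]$, and the reverse Fatou argument applies on the event $\{\tau<\infty,\,Y_\tau\le0\}$. On $\{\tau\le T,\,Y_\tau>0\}$, inequalities \eqref{eq:G} and \eqref{eq:hplus} give $G_T(Y_\tau)\le\lambda T+W_\tau$. With \eqref{eq:W}, this proves \eqref{eq:afterY}.

\medskip
\noindent\textbf{Step 4: The Two Paths before Entry.}
For $1\le t<\tau$, the interval $I_t(Y_{t-1})$ misses $H$, since otherwise the projection of $r(Y_{t-1})\in H$ would lie in $H$. So $Y_t$ is its endpoint nearest to $H$.

We show by induction that $Z_t/Y_t\ge1$ for $t<\tau$. Suppose that $I_t(Y_{t-1})$ lies to the right of $H$; the other case is symmetric. Since $J_t=I_t(0)$ meets $H$, we have $A_tY_{t-1}>0$. Hence
\[
Z_t\ge A_tZ_{t-1}+U_t\ge A_tY_{t-1}+U_t=Y_t>0.
\]

For $t<\tau$, let $n_t=\Pi_{\bar H}Y_t$, and define $k_t\in[0,1]$ by
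\[
Y_t=k_tZ_t+(1-k_t)n_t,
\]
with $k_t=0$ if $Y_t=n_t$. Then $k_t$ is nonincreasing. Indeed, take $n'\in I_t(n_{t-1})\cap\bar H$. By convexity, $k_{t-1}Z_t+(1-k_{t-1})n'$ belongs to $I_t(Y_{t-1})$. If this interval lies to the right of $H$, it follows that $Y_t\le k_{t-1}Z_t+(1-k_{t-1})n_t$, and so $k_t\le k_{t-1}$. The other case is again symmetric.

\medskip
\noindent\textbf{Step 5: The Competitor's Saving in One Period.}
Fix a period $1\le t\le\tau$. Write $y=Y_{t-1}$ and $z=Z_{t-1}$, and omit the time index on the shock. By symmetry, assume $z\ge y\ge n=\sup H$ and $y>0$. Then $0\le r(y)\le y$, and $An+U\le n$ because $I(n)$ meets $\bar H$. There are three cases.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $Y_t>y$. Then $Y_t=Ay+U$ and $0<\Delta Y_t\le(A-1)(y-n)$. So $A>1$ and $\Delta Z_t\ge(A-1)z+U\ge\Delta Y_t$. The competitor saves nothing.
\item $Y_t<r(y)$. Then $Y_t=Ay+V$. If $A\le1$, we have $\Delta Z_t\le(A-1)z+V\le\Delta Y_t<0$, and the competitor saves nothing. If $A>1$, then $V\le\Delta Y_t<0$, so $\phi(\Delta Y_t)\le W_t$. Moreover $V=\Pi_J0\in H$ and $V\le Y_t<r(y)$, so $t=\tau$.
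\item $r(y)\le Y_t\le y$. We call such a period, or its mirror image, a \emph{retreat}.
\end{enumerate}
Set $D_t=(\phi(\Delta Y_t)-\phi(\Delta Z_t))^+$ for retreats and $D_t=0$ for all other $t$. By \eqref{eq:W}--\eqref{eq:afterY}, it remains to prove
\begin{equation}\label{eq:goal}
\E\sum_{t\le T}D_t=o(T).
\end{equation}

We bound $D_t$ in two ways. In a retreat, $-z\le\Delta Y_t\le0$, so $D_t\le\phi(-z)$. If also $t<\tau$, then $n_t=n_{t-1}=n$ and
\[
\Delta Y_t=k_t\,\Delta Z_t+(k_{t-1}-k_t)(n-z).
\]
Convexity and $\phi(0)=0$ give $D_t\le(k_{t-1}-k_t)\phi(-z)$. Hence, for every $R>0$,
\begin{equation}\label{eq:near}
\sum_{t\ge1}D_t\,\mathbf 1\{|Z_{t-1}|\le R\}\le2\max\{\phi(R),\phi(-R)\}.
\end{equation}

For the second bound, let $S=|U|+|V|$. If $A\le1$, then $\Delta Y_t\ge(A-1)z+U\ge\Delta Z_t-S$. If $A>1$, then $\Delta Y_t\ge U\ge-S$. When $D_t>0$, the number $\min\{\Delta Z_t,0\}$ therefore lies in $[\Delta Y_t,0]$ and within $S$ of $\Delta Y_t$. On $[-z,0]$, the function $\phi$ is at most $\phi(-2z)$ and has Lipschitz constant at most $\phi(-2z)/z$. Thus $D_t\le\min\{1,S/z\}\,\phi(-2z)$. Since $\omega_t$ is independent of $Z_{t-1}$,
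\begin{equation}\label{eq:far}
\E\sum_{t\le T}D_t\,\mathbf 1\{|Z_{t-1}|>R\}\le\E\min\{1,S/R\}\cdot B_T(R),
\end{equation}
where $B_T(R)=\sum_{t<T}\E[\phi(-2Z_t);|Z_t|>R]$.

\medskip
\noindent\textbf{Step 6: Summing the Savings.}
Suppose first that $|A|\le1$ almost surely. Since $I_t(n_{t-1})$ meets $\bar H$, the distance $\dist(Y_t,\bar H)$ is nonincreasing for $t<\tau$. A retreat before $\tau$ reduces this distance by its length, and a retreat at $\tau$ has bounded length. The total length of all retreats is therefore bounded by a constant. As $\phi$ is locally Lipschitz, \eqref{eq:goal} follows.

Now let $\Prob(|A|>1)>0$. Since $\E\min\{1,S/R\}\to0$ as $R\to\infty$, by \eqref{eq:near} and \eqref{eq:far} it suffices to find one $R_0$ with $B_T(R_0)=O(T)$.

\smallskip
\emph{Case $\Prob(A<1)>0$.} For a large odd $j$, the product $\Gamma=(A_j-1)A_{j-1}\cdots A_1$ is below $-2$ with positive probability. Unrolling the dynamics shows that $|\Delta Z_j-\Gamma Z_0|$ is bounded by a finite function of $\omega_1,\dots,\omega_j$ alone. So there are a number $R_0$ and an event of probability $p>0$, determined by these shocks, on which $\Delta Z_j/Z_0\le-2$ whenever $|Z_0|>R_0$, whatever the policy. Shifting time and using independence,
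\[
p\,\E[\phi(-2Z_t);|Z_t|>R_0]\le\E\phi(\Delta Z_{t+j}).
\]
Thus $B_T(R_0)\le C_{T+j}(Z)/p=O(T)$.

\smallskip
\emph{Case $A\ge1$ almost surely.} Choose $K$ with $\gamma=\E[A;A+S\le K]>1$, and put $R_0=K/(\gamma-1)$. For $s\ge R_0$,
\[
\E(As-S-R_0)^+\ge\gamma s-K-R_0=\gamma(s-R_0).
\]
Hence $\E(|Z_t|-R_0)^+\ge\gamma\,\E(|Z_{t-1}|-R_0)^+$. By \eqref{eq:coercive}, these expectations cannot grow exponentially, so they all vanish. Thus $B_T(R_0)=0$.

This proves \eqref{eq:dominate}, and with it the optimality of the rule.

\medskip
\noindent\textbf{Step 7: Uniqueness of Increments.}
The path $N=(Y+Z)/2$ is admissible and has finite average cost. Applying \eqref{eq:dominate} to $N$ and using $C_T(Z)\le C_T(Y)+o(T)$ gives
\[
\E\sum_{t\le T}\Big[\tfrac12\phi(\Delta Y_t)+\tfrac12\phi(\Delta Z_t)-\phi(\Delta N_t)\Big]=o(T).
\]
The summands are nonnegative. By strict convexity, they are bounded away from zero when both increments lie in $[-R,R]$ and differ by at least $\varepsilon$. Since $\phi$ grows at least linearly, the expected fraction of periods with an increment outside $[-R,R]$ is $O(1/R)$, uniformly in $T$. Letting $T\to\infty$ and then $R\to\infty$ proves \eqref{eq:unique}.\qed

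\subsection{Proof of Theorem~\ref{thm:upper}}\label{proof:upper}

If $L=0$, then $A=\Id$ almost surely and the Status Quo Rule minimizes the cost in every period. Assume $L>0$, and put
\[
\theta=\frac{\kappa+1}{2\kappa},\qquad\rho=\kappa\theta^2=\frac{(\kappa+1)^2}{4\kappa},\qquad M=\frac{\kappa A-\Id}{L}.
\]
Expanding squares gives $L^2(|Mx|^2-|x|^2)=\kappa(|Ax-x|^2+L|Ax|^2-L|x|^2)$. So \eqref{eq:L} says that
\begin{equation}\label{eq:M}
\E|Mx|^2\le|x|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 1: A Projection Inequality.}

\begin{lemma}\label{lem:key}
Fix a realization of $A$, a closed convex set $K$, a point $u\in K$, and $x,X,b,b'\in\R^d$. Put
\[
p=\Pi_{Ax+K}(\theta X+b),\quad v=p-Ax,\quad Y=AX+u,\quad w=\Pi_Kb',\quad g=x-\theta X .
\]
Then
\begin{align*}
|p-x|^2+\kappa|p-\theta Y|^2-\kappa|g|^2\le{}&\rho|Y-X|^2+L\big(|Mg|^2-|g|^2\big)\\
&+L\ip{w}{(2M-A)x-\theta(2M-\Id)X}\\
&+(\kappa+1)\ip{b}{v-u}+L\ip{b-b'}{v-w}.
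\end{align*}
\end{lemma}

\begin{proof}
Let $\nu=p-\theta X$ and $g'=p-\theta Y=Ag+v-\theta u$. Then $p-x=\nu-g$ and $\theta(Y-X)=\nu-g'$. The left side minus $\rho|Y-X|^2$ equals
\begin{align}
&|\nu-g|^2+\kappa|g'|^2-\kappa|g|^2-\kappa|\nu-g'|^2\notag\\
&\quad=-L|\nu|^2-L|g|^2+2L\ip{\nu}{Mg}+2\kappa\ip{\nu}{v-\theta u}\notag\\
&\quad=-L|\nu-Mg|^2+L\big(|Mg|^2-|g|^2\big)+(\kappa+1)\ip{\nu}{v-u}+L\ip{\nu}{v}.\label{eq:identity}
\end{align}
The points $u,v,w$ lie in $K$. The variational inequalities for the two projections give
\[
\ip{\nu-b}{v-u}\le0,\qquad\ip{\nu-b}{v-w}\le0\le\ip{w-b'}{v-w}.
\]
The first yields $\ip{\nu}{v-u}\le\ip{b}{v-u}$. The other two, together with $v=\nu+\theta X-Ax$, yield
\begin{align*}
\ip{\nu}{v}-\ip{b-b'}{v-w}&\le\ip{w}{\nu+v-w}\\
&=2\ip{w}{\nu-Mg}-|w|^2+\ip{w}{2Mg+\theta X-Ax}\\
&\le|\nu-Mg|^2+\ip{w}{(2M-A)x-\theta(2M-\Id)X}.
\end{align*}
Substituting both bounds into \eqref{eq:identity} proves the lemma.
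\end{proof}

\noindent\textbf{Step 2: Random Walk Directions.}
Let $F=\{x:Ax=x\text{ a.s.}\}$, and let $Q$ be the orthogonal projection onto $F^\perp$. Almost surely, $A-\Id=(A-\Id)Q$ and $QA=QAQ$. The form $\E|Ax-x|^2$ is positive definite on $F^\perp$, so \eqref{eq:L} gives $\gamma<1$ with
\begin{equation}\label{eq:contract}
\E|QAx|^2\le\gamma^2|Qx|^2 .
\end{equation}
By Minkowski's inequality, every admissible path then satisfies
\begin{equation}\label{eq:moments}
\sup_t\E|QP_t|^2<\infty .
\end{equation}

Let $\bar A=\E A$. By \eqref{eq:L}, $\|\bar A\|\le1$. If $\bar Ax=x$, then $\E|Ax|^2\ge|x|^2$, and \eqref{eq:L} forces $x\in F$. A matrix of norm at most one has the same fixed vectors as its transpose. Hence
\begin{equation}\label{eq:range}
\Id-\bar A^\top\text{ has kernel }F\text{ and range }F^\perp .
\end{equation}

\medskip
\noindent\textbf{Step 3: The Optimality Equation.}
For an admissible path, write $u_t=P_t-A_tP_{t-1}\in J_t$.

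\begin{lemma}\label{lem:bellman}
Let $\Lambda(x,u)$ be a positive multiple of $|Ax+u-x|^2$ plus a nonrandom affine function of $(Qx,\,u,\,Ax+u-x)$. There are a number $\lambda_\Lambda$ and a convex function $h$, with $h=h\circ Q$ and $|h(x)|\le C(1+|Qx|^2)$, such that
\begin{equation}\label{eq:ACOE}
\lambda_\Lambda+h(x)=\E\min_{u\in J}\{\Lambda(x,u)+h(Ax+u)\}.
\end{equation}
Every admissible path satisfies $\E\sum_{t\le T}\Lambda(P_{t-1},u_t)\ge\lambda_\Lambda T-O(1)$, where $A=A_t$ in the $t$-th term. For the policy that selects the minimizer in \eqref{eq:ACOE}, this expectation is $\lambda_\Lambda T+O(1)$.
\end{lemma}

\begin{proof}
Write $\T h(x)$ for the right side of \eqref{eq:ACOE}. Let $\mathcal H$ consist of the convex functions with $h(0)=0$ and
\[
|h(x)-h(y)|\le K_1\big(K_2+|Qx|+|Qy|\big)|Q(x-y)| .
\]
This set is nonempty, convex, and compact for locally uniform convergence. For $h\in\mathcal H$, the function $\T h$ is convex. Let $j^2=\E\|J\|^2$. Using the same $u$ at $x$ and at $y$, and then Cauchy--Schwarz and \eqref{eq:contract}, we get
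\[
|\T h(x)-\T h(y)|\le\Big[C_\Lambda\big(1+|Qx|+|Qy|\big)+\gamma K_1\big(K_2+2j+|Qx|+|Qy|\big)\Big]|Q(x-y)|,
\]
where $C_\Lambda$ does not depend on $K_1,K_2$. Choose $K_2\ge1$ with $\gamma(K_2+2j)\le\frac{1+\gamma}2K_2$, and let $K_1=2C_\Lambda/(1-\gamma)$. Then $h\mapsto\T h-\T h(0)$ maps $\mathcal H$ into itself. It is continuous by dominated convergence and equicontinuity. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{eq:ACOE}.

The minimizer in \eqref{eq:ACOE} is unique by strict convexity, and hence measurable. The last two claims follow by summing \eqref{eq:ACOE} along the path and using \eqref{eq:moments}.
\end{proof}

Take $\Lambda=|Ax+u-x|^2$. The lemma gives a function $h^*$ and shows that the optimal average cost is the same number $\lambda^*$ from every initial action. It also gives an optimal path $P^*$ with $C_T(P^*)/T\to\lambda^*$.

Choose a sequence of horizons along which the time averages of $\E QP^*_{t-1}$ and $\E u^*_t$ converge. Move the origin so that the first limit is zero, and let $\mu^*$ be the second limit in the new coordinates. Since
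\[
\E\Delta P^*_t=(\bar A-\Id)\,\E QP^*_{t-1}+\E u^*_t,
\]
the time average of $\E\Delta P^*_t$ also tends to $\mu^*$. By \eqref{eq:moments}, $\mu^*\in F$.

\medskip
\noindent\textbf{Step 4: Choosing the Constants.}
For $\zeta\in\R^d$, define
\[
\mu=(\Id-Q)\,\E\,\Pi_J\zeta\in F,\qquad w=\Pi_J\zeta-\mu .
\]
Then $\E w\in F^\perp$. Since $A$ and $M$ fix $F$ pointwise, the vectors $\E[(2M-A)^\top w]$ and
\[
m=-L\theta\,\E[(2M-\Id)^\top w]
\]
also lie in $F^\perp$. By \eqref{eq:range}, there is a unique $q$ with
\begin{equation}\label{eq:q}
(\Id-\bar A^\top)q=-L\,\E[(2M-A)^\top w],\qquad(\Id-Q)q=-2\mu .
\end{equation}
Define $b$ and $b'$ by
\begin{equation}\label{eq:b}
(\kappa+1)b=q+(\rho-1)(\mu^*-\mu),\qquad(\kappa+1)b+L(b-b')=q .
\end{equation}
In particular, $b-b'\in F$. Since $|\Pi_J\zeta|\le\|J\|$, the map $\zeta\mapsto\mu+b'$ is bounded and continuous. By Brouwer's theorem it has a fixed point, and we fix this $\zeta$. Then
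\begin{equation}\label{eq:w}
w=\Pi_{J-\mu}\,b' .
\end{equation}

Let $h$ and $\lambda_\Lambda$ be given by Lemma~\ref{lem:bellman} for
\[
\Lambda(X,u)=\rho|AX+u-X-\mu|^2+|\mu|^2+\ip mX-(\kappa+1)\ip{b}{u-\mu}.
\]
Evaluate this cost on $P^*$ along the chosen horizons. The term $\ip mX$ averages to zero because $m\in F^\perp$. Since $\mu^*-\mu\in F$, equations \eqref{eq:q} and \eqref{eq:b} give
\begin{align}
\lambda_\Lambda&\le\rho\big(\lambda^*-2\ip{\mu}{\mu^*}+|\mu|^2\big)+|\mu|^2-\ip{(\rho-1)(\mu^*-\mu)-2\mu}{\mu^*-\mu}\notag\\
&=\rho\lambda^*-(\rho-1)|\mu^*|^2\le\rho\lambda^* .\label{eq:lambda}
\end{align}

\medskip
\noindent\textbf{Step 5: The Target and Its Cost.}
Define
\[
\Phi(x)=\min_X\{\kappa|x-\theta X|^2+h(X)\},\qquad r(x)=\theta X(x)+b+\mu,
\]
where $X(x)$ is the unique minimizer. The map $x\mapsto\theta X(x)$ is the proximal map of the convex function $h(\cdot/\theta)/(2\kappa)$. Proximal maps of convex functions are firmly non-expansive \citep{Moreau}, and hence so is $r$. Also $\Phi=\Phi\circ Q$, $\Phi$ is finite and convex, and $\Phi(x)\le h(x/\theta)$. Thus $|\Phi(x)|\le C(1+|Qx|^2)$.

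Fix $x$ and let $X=X(x)$. Let $u\in J$ be the minimizer in \eqref{eq:ACOE} at $X$, and let $P'=\Pi_{Ax+J}\,r(x)$ be the next action of the rule. Apply Lemma~\ref{lem:key} with $K=J-\mu$ and with $u-\mu$ in place of $u$. Then $p=P'-\mu$ and $Y=AX+u-\mu$, and by \eqref{eq:w} the two meanings of $w$ agree.

Take expectations in the lemma. By \eqref{eq:b} and $\ip{b-b'}{\E w}=0$, its last line becomes
\[
\E\ip{q}{p-x}+\ip{(\Id-\bar A^\top)q}{x}-(\kappa+1)\E\ip{b}{u-\mu}.
\]
By \eqref{eq:q}, its middle line becomes $-\ip{(\Id-\bar A^\top)q}{x}+\ip mX$. Using \eqref{eq:M} for the first line, we obtain
\[
\E\big[|p-x|^2+\kappa|p-\theta Y|^2\big]\le\kappa|x-\theta X|^2+\E\Lambda(X,u)-|\mu|^2+\E\ip{q}{p-x}.
\]
Now add $\E h(Y)=\E h(AX+u)$ to both sides, and use \eqref{eq:ACOE} together with
\begin{align*}
\ip{q}{p-x}&=\ip{Qq}{P'-x}-2\ip{\mu}{p-x},\\
|P'-x|^2&=|p-x|^2+2\ip{\mu}{p-x}+|\mu|^2,\\
\Phi(P')&=\Phi(p)\le\kappa|p-\theta Y|^2+h(Y).
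\end{align*}
With $\Psi(x)=\Phi(x)-\ip{Qq}{x}$, the result is
\[
\E\big[|P'-x|^2+\Psi(P')\big]\le\lambda_\Lambda+\Psi(x).
\]
Summing along the path of the rule, and using \eqref{eq:moments} and \eqref{eq:lambda}, gives $C_T(P)\le\rho\lambda^*T+O(1)$.\qed

\medskip
\noindent\textbf{Derivation of \eqref{eq:explicit}.}
Let $A$ be deterministic with $\|A\|<1$, and place the origin at a minimizer of the coercive function $\E\dist(x-Ax,J)^2$. The first-order condition gives $\E\,\Pi_J0=0$. Then Step~5 applies with $\mu=q=b=b'=m=0$, $w=\Pi_J0$, $h=\rho h^*$, and $\lambda_\Lambda=\rho\lambda^*$. In this case
\[
X(x)=\argmin_X\{|x/\theta-X|^2+h^*(X)\}=r^*(x/\theta).
\]

\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}

We describe the sets in the plane; for $d>2$, their other coordinates are zero. Note that $|a|<1$. Let $R=2/(1-|a|)$, and let $S$ be the segment from $(1,0)$ to $(0,1)$. For $0<\eta<1$, let
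\[
J=\begin{cases}\{0\}\times[-R,R]&\text{with probability }1-\eta,\\ S\ \text{ or }\ {-S}&\text{with probability }\eta/2\text{ each.}\end{cases}
\]

\noindent\textbf{Step 1: A Lower Bound for All Targets.}
Let $L_\eta\ge0$ solve $L_\eta=(1-\eta)\big((1-a)^2+a^2L_\eta\big)$. Then $L_\eta\to\kappa-1$ as $\eta\to0$. Condition on $\mathcal F_{t-1}$, and write $x=P_{t-1}$ and $p=P_t$, with first coordinates $x_1$ and $p_1$.

If $J_t$ is the vertical segment, then $p_1=ax_1$, so
\[
|p-x|^2+L_\eta p_1^2\ge\big((1-a)^2+a^2L_\eta\big)x_1^2 .
\]
The segments $ax\pm S$ are translates of one segment by the vectors $\pm(\frac12,\frac12)$, which are orthogonal to it. The projections of $r_t$ onto them are therefore $y\pm(\frac12,\frac12)$ for a common point $y$. Averaged over the two signs, $|p-x|^2+L_\eta p_1^2$ is at least $\frac12+\frac14L_\eta$. Altogether,
\[
\E\big[|p-x|^2+L_\eta p_1^2\,\big|\,\mathcal F_{t-1}\big]\ge L_\eta x_1^2+\eta\,\frac{2+L_\eta}4 .
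\]
The path is bounded, so summing gives
\begin{equation}\label{eq:reflower}
\mathcal C(P)\ge\eta\,\frac{2+L_\eta}4=\eta\Big(\frac{\kappa+1}4+o(1)\Big)\qquad(\eta\to0).
\end{equation}
Together with Theorem~\ref{thm:upper}, this also shows that $\lambda^*>0$.

\medskip
\noindent\textbf{Step 2: A Better Policy.}
Fix $\sigma\in(0,1)$ and start at the origin. When $J_t=\pm S$, choose $u_t=\pm(1,\kappa)/(\kappa+1)$. Otherwise choose $u_t=(0,(\sigma-a)x_2)$, where $x_2$ is the second coordinate of $P_{t-1}$. By induction $|x_2|\le1/(1-|a|)$, so this choice is feasible.

Each coordinate follows a recursion $\xi_t=\alpha_t\xi_{t-1}+e_t$ with i.i.d.\ pairs $(\alpha_t,e_t)$ and $\E[e_t\mid\alpha_t]=0$. Hence $\E\xi_t^2\to\E e^2/(1-\E\alpha^2)$ and
\[
\E(\Delta\xi_t)^2\longrightarrow\frac{2(1-\E\alpha)}{1-\E\alpha^2}\,\E e^2 .
\]
For the first coordinate, $\alpha=a$ and $\E e^2=\eta/(\kappa+1)^2$. For the second, $\alpha=\sigma$ with probability $1-\eta$ and $\alpha=a$ otherwise, and $\E e^2=\eta\kappa^2/(\kappa+1)^2$. Therefore
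\[
\limsup_{\eta\to0}\frac{\lambda^*}\eta\le\frac{1}{(\kappa+1)^2}\Big(\kappa+\frac{2\kappa^2}{1+\sigma}\Big).
\]
As $\sigma\uparrow1$, the right side tends to $\kappa/(\kappa+1)$. By \eqref{eq:reflower}, the ratio $\mathcal C(P)/\lambda^*$ is thus at least $(\kappa+1)^2/(4\kappa)-\varepsilon$ for all sufficiently small $\eta$, uniformly over targets and initial actions.\qed

\end{document}
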